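\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremrec}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectrum-shrinking commutativity preservers]{Spectrum-shrinking commutativity preservers and additive maps on idempotents}
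\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cX_n$ be the unitary group $\U(n)$, the set of normal $n\times n$ matrices, one of $M_n$, $\GL(n)$, $\SL(n)$, or the set of diagonalizable matrices in one of the last three. Chirvasitu, Gogi\'c and Toma\v{s}evi\'c showed that continuous spectrum-shrinking maps $\cX_n\to M_m$ exist only when $n$ divides $m$, and then preserve spectra. For $m=n\ge 3$ they classified those that also preserve commutativity as the conjugations and transpose conjugations. We give a short, self-contained proof of both results. A preserver induces an additive map on rank-one idempotents, and we check directly that this map is linear. The argument uses neither symmetric-group combinatorics, nor the fundamental theorem of projective geometry, nor the functional calculus of diagonalizable matrices. \v{S}emrl's characterization of the Jordan automorphisms of $M_n$ is a special case.
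\end{abstract}

\maketitle

\section*{Introduction}

This note concerns nonlinear preserver problems, in which a map between sets of matrices is to be determined from a few properties that it respects. We start with the result on which those below are modelled.

Write $M_n$ for the algebra of complex $n\times n$ matrices. A map $\phi$ between sets of matrices \emph{preserves commutativity} if $\phi(X)$ and $\phi(Y)$ commute whenever $X$ and $Y$ do. It \emph{shrinks spectra} if $\spc(\phi(X))\subseteq\spc(X)$ for all $X$, and \emph{preserves spectra} if equality always holds. The basic examples are the Jordan automorphisms of $M_n$, namely
\begin{equation}\label{eq:std}
  X\longmapsto TXT^{-1}
  \qquad\text{and}\qquad
  X\longmapsto TX^tT^{-1},
  \qquad T\in\GL(n).
\end{equation}
Improving on joint work with Petek \cite{PS}, \v{S}emrl obtained the following converse \cite[Theorem~1.1]{Semrl}.

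\begin{theoremrec}[\v{S}emrl]\label{th:semrl}
For $n\ge 3$, the maps \eqref{eq:std} are the only continuous self-maps of $M_n$ preserving both commutativity and spectra.
\end{theoremrec}

Chirvasitu, Gogi\'c and Toma\v{s}evi\'c \cite{CGT} weakened the spectral hypothesis and allowed smaller domains. Let $N_n$ be the set of normal matrices, and let the subscript $ss$ select the semisimple (that is, diagonalizable) elements of a set. Throughout, $\cX_n$ is one of eight spaces, which fall into two groups:
\begin{itemize}
\item the \emph{normal case}: $\U(n)$ and $N_n$;
\item the \emph{general case}: $M_n$, $\GL(n)$, $\SL(n)$, $(M_n)_{ss}$, $\GL(n)_{ss}$ and $\SL(n)_{ss}$.
\end{itemize}
We denote the characteristic polynomial of $X$ by $k_X$. The two main results of \cite{CGT} are as follows.

\begin{theorem}\label{th:shrink}
Let $m,n\ge 1$. A continuous spectrum-shrinking map $\phi:\cX_n\to M_m$ exists exactly when $n$ divides $m$. Every such map satisfies $k_{\phi(X)}=(k_X)^{m/n}$ for all $X\in\cX_n$.
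\end{theorem}

\begin{theorem}\label{th:class}
Let $n\ge 3$. Every continuous, commutativity-preserving and spectrum-shrinking map $\phi:\cX_n\to M_n$ is the restriction of one of the maps \eqref{eq:std}.
\end{theorem}

The second theorem contains Theorem~\ref{th:semrl}, and accounts for most of the work in \cite{CGT}. The proof given there has four stages:
\begin{itemize}
\item a combinatorial study of the components of the configuration space of the circle shows that $\phi$ is a conjugation on each maximal torus;
\item a self-map of the Grassmannian and a variant of the fundamental theorem of projective geometry settle the case of $\U(n)$;
\item a comparison of the conjugates of $\U(n)$ leaves one extra candidate on semisimple matrices, $SNS^{-1}\mapsto S^{-1}NS$ for $S$ positive definite and $N$ normal;
\item that candidate is shown to be discontinuous by means of a theorem of Niemiec \cite{Niemiec}.
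\end{itemize}
Chirvasitu has since recast and extended these stages in \cite{Ch-cox,Ch-curve,Ch-frame,Ch-coll}. The treatment in \cite{Ch-coll} covers much more general constraints on the spectra than we do. It too rests on symmetric-group combinatorics, on rigidity theorems of projective type \cite{Ch-frame}, and on \cite{Niemiec}.

Our purpose is to prove both theorems without these tools. Three observations suffice.

\begin{enumerate}[(1),wide]
\item Although the set of $n$-tuples of distinct points of the circle is disconnected for $n\ge3$, the set of tuples in which \emph{one prescribed entry} differs from the others is connected. Tracking one eigenvalue at a time gives Theorem~\ref{th:shrink}. It also gives a formula $\phi(\sum\lambda_jP_j)=\sum\lambda_jF(P_j)$, where $F$ is a map on rank-one idempotents. It then remains to show that $F$ is linear.

\item In the normal case, $F$ is a continuous frame function in the sense of Gleason. After smoothing, two differentiations show that the $\dbar$-gradient of its homogeneous extension is holomorphic, and hence linear.

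\item In the general case, one identity between pairs of idempotents shows that $F$ is additive along nilpotent directions. Continuity of $\phi$ along one explicit sequence converging to $I$ upgrades this to complex linearity. This part does not depend on the normal case.
\end{enumerate}

Several ingredients have antecedents. Counting multiplicities over a connected parameter space is the method of \cite[\S 1]{CGT} (see also \cite{Gogic}), and the reduction to tori follows \cite[Lemma 2.1]{Semrl} and \cite[Proposition 2.2]{CGT}. Lemma~\ref{le:gleason} is the known continuous case of Gleason's theorem \cite{Gleason}, usually proved with spherical harmonics \cite{Gleason,MP}. We include a direct proof; differentiating the homogeneous extension of a frame function is an idea also found in \cite{MW}. Linearizing a preserver through Gleason's theorem is an established technique (see \cite{Molnar}), and additive functions on non-Hermitian idempotents, the subject of Lemma~\ref{le:incr}, were studied by Mushtari and Matvejchuk \cite{MM,Mushtari}. Finally, the role of colliding eigenvalues in Lemma~\ref{le:homog} is suggested by \cite{CGT,Ch-coll,Niemiec}. No result from these sources is assumed below.

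\section{From spectrum shrinking to spectrum preservation}\label{se:shrink}

We first fix notation. The standard basis of $\C^n$ is $(e_j)$, and the matrix units are $E_{ij}$. Put $G:=\U(n)$ in the normal case and $G:=\GL(n)$ in the general case. Thus $G$ is connected, contains the permutation matrices, and acts on $\cX_n$ by conjugation. Set
\[
  \Lambda:=\{\lambda\in\C^n:\diag(\lambda)\in\cX_n\},
  \qquad
  \Lambda_j:=\{\lambda\in\Lambda:\lambda_k\ne\lambda_j\text{ for all }k\ne j\}.
\]
The set $\Lambda$ is one of $\C^n$, $(\C^\times)^n$, $\{\lambda:\lambda_1\cdots\lambda_n=1\}$ and $(\bS^1)^n$. The semisimple elements of $\cX_n$ are the matrices $g\diag(\lambda)g^{-1}$ with $g\in G$ and $\lambda\in\Lambda$.

\begin{lemma}\label{le:conn}
Each $\Lambda_j$ is connected, open and dense in $\Lambda$. The matrices with $n$ distinct eigenvalues are dense in $\cX_n$.
\end{lemma}

\begin{proof}
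Openness is clear, and by symmetry we may take $j=n$. If $\Lambda=(\bS^1)^n$, the coordinates $(\lambda_1/\lambda_n,\dots,\lambda_{n-1}/\lambda_n,\lambda_n)$ identify $\Lambda_n$ with the connected dense subset $(\bS^1\setminus\{1\})^{n-1}\times\bS^1$. Otherwise, $\Lambda_n$ is the complement of the zero set of a nonzero polynomial in $\C^n$, or in $\C^{n-1}$ after eliminating $\lambda_n$ in the determinant-one case. Such a complement is dense. It is also connected, since the complex line through two of its points contains only finitely many zeros.

It follows that $\bigcap_j\Lambda_j$ is dense in $\Lambda$. For the last assertion, triangularize a given matrix unitarily and perturb its diagonal into $\bigcap_j\Lambda_j$. In the normal case the triangular form is diagonal, so in all cases the perturbed matrix lies in $\cX_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shrink}]
If $n$ divides $m$, then $X\mapsto X\oplus\dots\oplus X$ is a map of the required kind.

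Conversely, let $\phi$ be given. For $(g,\lambda)\in G\times\Lambda_1$, let $\mu(g,\lambda)\ge0$ be the algebraic multiplicity of $\lambda_1$ as an eigenvalue of $\phi(g\diag(\lambda)g^{-1})$. Choose a closed disc centred at $\lambda_1$ that contains no other $\lambda_k$. For $(g',\lambda')$ near $(g,\lambda)$, the only possible eigenvalue of $\phi(g'\diag(\lambda')g'^{-1})$ in that disc is $\lambda'_1$, because $\phi$ shrinks spectra. By Rouch\'e's theorem $\mu$ is therefore locally constant. By Lemma~\ref{le:conn} it is a constant $r$.

If $X\in\cX_n$ has $n$ distinct eigenvalues, any one of them can be placed first in a diagonalization of $X$ by an element of $G$. Hence $k_{\phi(X)}=(k_X)^r$. Comparing degrees gives $m=rn$, and the identity extends to all of $\cX_n$ by density.
\end{proof}

\section{Classification of the preservers}\label{se:class}

In this section $n\ge3$, and $\phi$ satisfies the hypotheses of Theorem~\ref{th:class}. Call two idempotents $P$ and $Q$ \emph{disjoint} if $PQ=QP=0$. A \emph{frame} is an $n$-tuple of pairwise disjoint rank-one idempotents; its members sum to $I$. Let $\cP$ be the set of $G$-conjugates of $E_{11}$. It consists of the Hermitian rank-one idempotents in the normal case, and of all rank-one idempotents in the general case.

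\begin{proposition}\label{pr:F}
There is a continuous map $F:\cP\to M_n$ that sends frames to frames and satisfies
\begin{equation}\label{eq:F}
  \phi\Big(\sum_j\lambda_jP_j\Big)=\sum_j\lambda_jF(P_j)
\end{equation}
for every frame $(P_j)$ in $\cP$ and every $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Fix a frame $(P_j)$ in $\cP$ and a tuple $\lambda^0\in\Lambda$ with distinct entries. By Theorem~\ref{th:shrink}, $\phi(\sum\lambda^0_jP_j)=\sum\lambda^0_jQ_j$ for some frame $(Q_j)$. Every $\phi(\sum\lambda_jP_j)$ commutes with this matrix, so
\[
  \phi\Big(\sum_j\lambda_jP_j\Big)=\sum_jf_j(\lambda)Q_j,
  \qquad
  f_j(\lambda)\in\{\lambda_1,\dots,\lambda_n\},
\]
with each $f_j$ continuous on $\Lambda$. The conditions ``$f_j(\lambda)=\lambda_j$'' and ``$f_j(\lambda)=\lambda_k$ for some $k\ne j$'' split the connected set $\Lambda_j$ into two disjoint closed subsets. The first contains $\lambda^0$. Thus $f_j(\lambda)=\lambda_j$ on $\Lambda_j$, and by density on $\Lambda$.

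Now let $a:=e^{(1-n)i}$ and $b:=e^{i}$. Then $a\ne b$, and all permutations of $(a,b,\dots,b)$ lie in $\Lambda$. Taking these for $\lambda$ shows that $Q_j=F(P_j)$, where
\[
  F(P):=\frac{\phi\big(aP+b(I-P)\big)-bI}{a-b}.
\]
This map is continuous and does not depend on the frame.
\end{proof}

Two disjoint pairs in $\cP$ with the same sum can be completed to frames by the same $n-2$ idempotents. Since $F$ sums to $I$ over every frame,
\begin{equation}\label{eq:add}
  P+Q=P'+Q'
  \quad\Longrightarrow\quad
  F(P)+F(Q)=F(P')+F(Q')
\end{equation}
for disjoint pairs $(P,Q)$ and $(P',Q')$ in $\cP$. The main step is the following.

\begin{proposition}\label{pr:lin}
The map $F$ is the restriction of a complex-linear map $L:M_n\to M_n$.
\end{proposition}

We prepare for its proof with three lemmas. The first deals with the normal case.

\begin{lemma}\label{le:gleason}
Let $n\ge3$, and let $q:\C^n\setminus\{0\}\to\C$ be continuous. Suppose that $q(cx)=|c|^2q(x)$ for all $c\in\C^\times$, and that
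\begin{equation}\label{eq:rot}
  q(x+zy)+q(y-\bar zx)=(1+|z|^2)\big(q(x)+q(y)\big)
\end{equation}
for all orthonormal $x,y$ and all $z\in\C$. Then $q(x)=x^*Ax$ for some $A\in M_n$.
\end{lemma}

\begin{proof}
We may assume that $q$ is smooth. Indeed, for a smooth function $\rho$ on $\U(n)$, the Haar average $q_\rho(x):=\int\rho(h)q(h^{-1}x)\,dh$ satisfies the same hypotheses. It is smooth, because $q_\rho(ge_1)=\int\rho(gh)q(h^{-1}e_1)\,dh$ is smooth in $g\in\U(n)$ and $g\mapsto ge_1$ is a submersion onto the unit sphere. Along an approximate identity $q_\rho\to q$ pointwise, and the finite-dimensional space of functions $x^*Ax$ is closed under pointwise limits.

Let $\partial_uq(x)$ and $\dbar_uq(x)$ be the derivatives of $q(x+zu)$ at $z=0$ with respect to $z$ and $\bar z$. They are respectively linear and conjugate-linear in $u$. The homogeneity of $q$ gives
\begin{equation}\label{eq:hom}
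  \dbar_yq(cx)=c\,\dbar_yq(x),\qquad c\in\C^\times,\quad y\in\C^n.
\end{equation}
Applying $\partial/\partial\bar z$ to \eqref{eq:rot} at $z=0$ gives $\dbar_yq(x)=\partial_xq(y)$ for orthonormal $x,y$. By \eqref{eq:hom}, this holds for every unit vector $y$ and every nonzero $x\perp y$. Consequently,
\begin{equation}\label{eq:perp}
  x\longmapsto\dbar_yq(x)\quad\text{is complex-linear on } y^\perp\setminus\{0\}.
\end{equation}

Fix $x\ne0$ and consider the symmetric form $B(u,y):=\dbar_u\dbar_yq(x)$, which is conjugate-linear in each variable. By \eqref{eq:hom}, $B(x,\cdot)=0$. By \eqref{eq:perp}, $B$ vanishes on orthogonal pairs in $x^\perp$. Since $n\ge3$, each unit vector $u\in x^\perp$ belongs to an orthonormal pair $u,y$ in $x^\perp$, and then
\[
  0=B(u+y,u-y)=B(u,u)-B(y,y).
\]
Replacing $y$ with $iy$ changes the sign of the last term, so $B(u,u)=0$. Thus $B$ vanishes on $x^\perp$ by polarization, and hence $B=0$.

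The functions $h_j:=\partial q/\partial\bar x_j$ are therefore holomorphic on $\C^n\setminus\{0\}$. By \eqref{eq:hom} their partial derivatives are invariant under scaling, so they attain their maximum modulus and are constant. Being also homogeneous, each $h_j$ is linear. Finally, differentiating $q(cx)=c\bar c\,q(x)$ with respect to $\bar c$ at $c=1$ gives $q(x)=\sum_j\bar x_jh_j(x)$.
\end{proof}

The next two lemmas concern the general case. We write $x,v$ for column vectors and $\xi,\eta$ for row vectors, so that $\cP=\{x\xi:\xi x=1\}$. Put $\cN:=\{v\xi:\xi v=0\}$, the set of nilpotent matrices of rank at most one.

\begin{lemma}\label{le:incr}
In the general case there is a map $D:\cN\to M_n$ such that, whenever $\xi v=0$,
\begin{align}
  F\big((x+v)\xi\big)&=F(x\xi)+D(v\xi) &&\text{if }\xi x=1,\label{eq:col}\\
  F\big(v(\eta+\xi)\big)&=F(v\eta)+D(v\xi) &&\text{if }\eta v=1.\label{eq:row}
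\end{align}
In particular, $D(v\xi)$ is additive in each of $v$ and $\xi$, subject to $\xi v=0$.
\end{lemma}

\begin{proof}
Put $D(0):=0$, and fix $N=v\xi\ne0$ in $\cN$. The idempotents $x\xi$ and $v\eta$ in the statement are those sharing, respectively, the kernel and the range of $N$. The choice of factorization of $N$ is thus immaterial.

If $\xi x=\eta v=1$ and $\eta x=0$, then
\[
  \big(x\xi,\ v\eta\big)
  \qquad\text{and}\qquad
  \big((x+v)\xi,\ v(\eta-\xi)\big)
\]
are disjoint pairs in $\cP$ with the same sum. By \eqref{eq:add},
\begin{equation}\label{eq:swap}
  F(x\xi+N)-F(x\xi)=F(v\eta)-F(v\eta-N).
\end{equation}
We claim that the left side is the same for all $x$ with $\xi x=1$. Let $x,x'$ be two such vectors. If $x-x'\notin\C v$, then $x,x',v$ are linearly independent, so one $\eta$ serves for both in \eqref{eq:swap}. If $x-x'\in\C v$, compare both with $x+u$, where $u\in\ker\xi\setminus\C v$; such a $u$ exists because $n\ge3$.

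Calling the common value $D(N)$ gives \eqref{eq:col}. Given $\eta$ with $\eta v=1$, the rows $\xi$ and $\eta+\xi$ are independent, so some $x$ satisfies $\xi x=1$ and $(\eta+\xi)x=0$. Then \eqref{eq:swap}, with $\eta+\xi$ in place of $\eta$, gives \eqref{eq:row}. Additivity follows by applying \eqref{eq:col} or \eqref{eq:row} twice in succession.
\end{proof}

\begin{lemma}\label{le:homog}
We have $D(cN)=cD(N)$ for all $N\in\cN$ and $c\in\C$.
\end{lemma}

\begin{proof}
Assume $N\ne0$, and take matrix units with respect to a basis in which $N=E_{13}$. For positive integers $k$, set
\[
  P_k:=E_{11}+kE_{12}+ck^2E_{13},
  \qquad
  Q_k:=E_{33}+(1-c)kE_{23}-k^2E_{13}.
\]
These are rank-one idempotents. They are disjoint, since $Q_kP_k=0$ and $P_kQ_k=\big(-k^2+(1-c)k^2+ck^2\big)E_{13}=0$. The terms of order $k^2$ cancel in $P_k+cQ_k$, so $k^{-2}(P_k+cQ_k)\to0$. For large $k$ we can therefore choose scalars $t_k\to1$ such that
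\[
  Y_k:=t_k\big(I+k^{-2}(P_k+cQ_k)\big)\in\SL(n)_{ss}\subseteq\cX_n,
\]
and $Y_k\to I$. Completing $(P_k,Q_k)$ to a frame and applying \eqref{eq:F} yields
\[
  \phi(Y_k)=t_k\big(I+k^{-2}(F(P_k)+cF(Q_k))\big).
\]
Since $\phi(Y_k)\to\phi(I)=I$, it follows that $k^{-2}(F(P_k)+cF(Q_k))\to0$. On the other hand, Lemma~\ref{le:incr} gives
\begin{align*}
  F(P_k)&=F(E_{11})+kD(E_{12})+k^2D(cE_{13}),\\
  F(Q_k)&=F(E_{33})+kD\big((1-c)E_{23}\big)-k^2D(E_{13}).
\end{align*}
The same limit thus equals $D(cE_{13})-cD(E_{13})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lin}]
\leavevmode
\begin{enumerate}[(I),wide]
\item \textbf{The normal case.} Put $q(x):=\|x\|^2F(xx^*/\|x\|^2)$. For orthonormal $x,y$, the vectors $x+zy$ and $y-\bar zx$ are orthogonal, have squared norm $1+|z|^2$, and span the same plane as $x,y$. Hence \eqref{eq:add} gives \eqref{eq:rot}. By Lemma~\ref{le:gleason}, each entry of $q(x)$ has the form $x^*Ax=\operatorname{tr}(Axx^*)$, which is a linear function of $xx^*$.

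\item \textbf{The general case.} For $\xi x\ne0$, put $\beta(x,\xi):=(\xi x)F\big(x\xi/(\xi x)\big)$. Fix $\xi\ne0$ and a vector $x_0$ with $\xi x_0=1$. By \eqref{eq:col} and Lemma~\ref{le:homog},
\[
  \beta(x,\xi)=(\xi x)F(x_0\xi)+D\big((x-(\xi x)x_0)\,\xi\big).
\]
The right side is defined for all $x$ and is complex-linear in $x$, by Lemmas~\ref{le:incr} and~\ref{le:homog}. In the same way, \eqref{eq:row} shows that $\beta(x,\cdot)$ is the restriction of a linear map for each $x\ne0$.

In particular, there are matrices $A_{ij}$ with $\beta(x,e_j^t)=\sum_ix_iA_{ij}$ whenever $x_j\ne0$. Define the linear map $L$ by $L(E_{ij}):=A_{ij}$. If $\xi x=1$ and no entry of $x$ vanishes, then
\[
  F(x\xi)=\beta(x,\xi)=\sum_j\xi_j\,\beta(x,e_j^t)=\sum_{i,j}x_i\xi_jA_{ij}=L(x\xi).
\]
Such idempotents are dense in $\cP$, so $F=L|_{\cP}$ by continuity.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
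By \eqref{eq:F} and Proposition~\ref{pr:lin}, $\phi$ agrees with $L$ on the semisimple elements of $\cX_n$. By Lemma~\ref{le:conn}, it agrees with $L$ on all of $\cX_n$.

Since $L$ sends Hermitian frames to frames, the spectral theorem gives $L(H^2)=L(H)^2$ for Hermitian $H$. By polarization and complex bilinearity, $L$ preserves the product $X\circ Y:=XY+YX$ on $M_n$. It is classical that a nonzero linear map with this property has the form \eqref{eq:std} (see \cite{Herstein}). For completeness, here is the usual argument.

After a conjugation, $L$ fixes every $E_{ii}$. For $i\ne j$, the matrix $Y:=L(E_{ij})$ satisfies $E_{ii}\circ Y=E_{jj}\circ Y=Y$, so it lies in the span of $E_{ij}$ and $E_{ji}$. Moreover $Y^2=0$, and $Y\ne0$ because $Y\circ L(E_{ji})=E_{ii}+E_{jj}$. Thus $Y$ is a nonzero multiple of $E_{ij}$ or of $E_{ji}$.

For $i\ne j\ne k$, the same alternative holds for the pairs $(i,j)$ and $(j,k)$. Indeed, $L(E_{ij}\circ E_{jk})\ne0$, whereas $E_{ij}\circ E_{kj}=E_{ji}\circ E_{jk}=0$. Hence the same alternative holds for all pairs. Composing with transposition if necessary, we obtain $L(E_{ij})=c_{ij}E_{ij}$ for all $i,j$. Preservation of $\circ$ gives $c_{ij}c_{jk}=c_{ik}$, so $L$ is conjugation by $\diag(c_{11},\dots,c_{n1})$.
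\end{proof}

\begin{remark}
The extra candidate of \cite{CGT} recalled in the Introduction is the map $\sum\lambda_jP_j\mapsto\sum\lambda_jP_j^*$. It corresponds to $F(P)=P^*$ and $D(N)=N^*$, so it satisfies Lemma~\ref{le:incr} and fails Lemma~\ref{le:homog}. The sequence in the proof of the latter exhibits its discontinuity explicitly: in the standard basis and with $c=i$, we have $Y_k\to I$, while the images of the $Y_k$ converge to $I-2iE_{31}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch-cox}
A.~Chirvasitu.
\newblock Spectral selections, commutativity preservation and Coxeter-Lipschitz maps.
\newblock arXiv:2505.19393, 2025.

\bibitem{Ch-curve}
A.~Chirvasitu.
\newblock The combinatorics of permuting and preserving curve-bound spectra.
\newblock arXiv:2601.01208, 2026.

\bibitem{Ch-frame}
A.~Chirvasitu.
\newblock Frame eversion and contextual geometric rigidity.
\newblock arXiv:2601.11455, 2026.

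\bibitem{Ch-coll}
A.~Chirvasitu.
\newblock Eigenvalue collision and exotic preservers on semisimple operators.
\newblock arXiv:2604.07062, 2026.

\bibitem{CGT}
A.~Chirvasitu, I.~Gogi\'c and M.~Toma\v{s}evi\'c.
\newblock Continuous spectrum-shrinking maps and applications to preserver problems.
\newblock arXiv:2501.06840, 2025.

\bibitem{Gleason}
A.~M. Gleason.
\newblock Measures on the closed subspaces of a Hilbert space.
\newblock {\em J. Math. Mech.}, 6:885--893, 1957.

\bibitem{Gogic}
I.~Gogi\'c.
\newblock Continuous spectrum-shrinking maps between finite-dimensional power-associative algebras.
\newblock arXiv:2610.29393, 2026.

\bibitem{Herstein}
I.~N. Herstein.
\newblock Jordan homomorphisms.
\newblock {\em Trans. Amer. Math. Soc.}, 81:331--341, 1956.

\bibitem{Molnar}
L.~Moln\'ar.
\newblock {\em Selected preserver problems on algebraic structures of linear operators and on function spaces}.
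\newblock Lecture Notes in Math. 1895. Springer, 2007.

\bibitem{MW}
A.~Montina and S.~Wolf.
\newblock Generalized Gleason theorem and finite amount of information for the context.
\newblock arXiv:2206.11830, 2022.

\bibitem{MP}
V.~Moretti and D.~Pastorello.
\newblock Generalized complex spherical harmonics, frame functions, and Gleason theorem.
\newblock arXiv:1205.4504, 2012.

\bibitem{Mushtari}
D.~Kh. Mushtari.
\newblock The Gleason theorem for the field of rational numbers and residue fields.
\newblock {\em Mat. Zametki}, 64(4):584--591, 1998.

\bibitem{MM}
D.~Kh. Mushtari and M.~S. Matvejchuk.
\newblock Charges on the logic of skew projections.
\newblock {\em Soviet Math. Dokl.}, 32, 1985.

\bibitem{Niemiec}
P.~Niemiec.
\newblock Functional calculus for diagonalizable matrices.
\newblock {\em Linear Multilinear Algebra}, 62(3):297--321, 2014.

\bibitem{PS}
T.~Petek and P.~\v{S}emrl.
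\newblock Characterization of Jordan homomorphisms on $M_n$ using preserving properties.
\newblock {\em Linear Algebra Appl.}, 269:33--46, 1998.

\bibitem{Semrl}
P.~\v{S}emrl.
\newblock Characterizing Jordan automorphisms of matrix algebras through preserving properties.
\newblock {\em Oper. Matrices}, 2(1):125--136, 2008.

\end{thebibliography}

\end{document}
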